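\documentclass{amsart}
\usepackage{amssymb}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\T{{\mathcal T}}
\def\B{{\mathcal B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\title[Vehicle-sharing networks without product form]{Equivalence of ensembles for large vehicle-sharing networks without product form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large inhomogeneous closed networks with finite capacities, in which users may search among nearby stations or choose between them. The stationary state then has no product form in general. For long rides and local policies, the relaxation time is proved to be bounded independently of the size $N$, and the mixing time to be of order $\log N$, even for time-dependent demand. The equivalence of ensembles holds in total variation for up to $N/(\log N)^{O(1)}$ stations. The grand canonical ensemble is an open network with Poisson inputs, whose rates are the unique solution of nonlinear traffic equations. Two further theorems need no mean-field structure. If the demand has no macroscopic bottleneck, the stations are asymptotically independent given the density of parked vehicles, for every policy in the class. If rides and searches are random walks, correlations decay on every graph of bounded degree and at every load.
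\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A bike-sharing user who finds his destination full does not start a new trip across the city. He tries the next station. Likewise, a user who finds no bike walks a few blocks, and an operator who wants to balance the system directs riders to the emptier of two neighboring stations. These local reactions largely determine the quality of service. They are also what the exact theory of such systems has to leave out.

\smallskip
That theory describes the vehicles as the customers of a closed Jackson network \cite{FL,GX} and starts from the product form of the stationary distribution. Large networks with infinite capacities were analyzed in \cite{MY} and \cite{FL}. Fricker and Tibi \cite{FT} treated finite capacities, for rerouting procedures extending those of \cite{EF}. They proved the equivalence of ensembles: finitely many stations behave as independent truncated geometric variables, tuned by one chemical potential. They also pointed out three limits of the approach. The product form excludes rerouting to neighboring stations. The demand must be constant in time. And the relaxation time is not known, although it decides whether a stationary analysis is relevant.

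\smallskip
The aim of this paper is to remove these three limits. We consider networks in which vehicles are picked up and parked according to arbitrary priority lists. This covers searches, choices between stations and thresholds.

Suppose first that a positive fraction of the users, however small, behave as in the product-form model. We bound the relaxation time in terms of the mixing of the demand matrix, with no dependence on the numbers of stations and vehicles (Theorem \ref{relax}). When rides are long and policies are local, we identify the grand canonical ensemble and prove the equivalence of ensembles (Theorems \ref{traffic} and \ref{main}). For any $k$ stations out of $N$, the error in total variation is at most of order $\sqrt{k/N}$, up to a power of $\log k$. The rates may depend on time, and the estimate is uniform in time. Neighboring stations remain dependent in the limit, with exponentially decaying correlations.

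We then show that asymptotic independence does not rest on long rides. If the demand, sparse or dense, has no macroscopic bottleneck, then for any policy the stations are asymptotically independent given one number, the density of parked vehicles (Theorem \ref{expander}). If rides and searches are random walks on a street graph, no expansion is needed: correlations decay on every graph of bounded degree, for arbitrary bounded capacities and demand rates (Theorem \ref{walk}).

\smallskip
Earlier results without product form rely on mean-field limits in which each station becomes an isolated queue. The choice between two stations is analyzed in \cite{FG} when they are drawn from the whole of a homogeneous system, and in \cite{FS} when they are drawn from a large cluster. Choice between neighbors is described as analytically intractable in \cite{DFT}, where it is replaced by isolated pairs; a pair approximation is studied numerically in \cite{Gast}. Mohamed \cite{Mo} obtains a mean-field limit with an explicit geometry, on finite time intervals and without local rerouting. For zero-range processes, which have product form, spectral gap estimates are given in \cite{HS}. For attractive lattice systems with unknown invariant measures, the general theory gives ergodic equilibria only for an unspecified closed set of densities \cite{Sep,GS}. Monotonicity alone is thus not known to rule out phase separation, and this is the difficulty faced in Section \ref{sec5}.

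\smallskip
Our tools replace the Local Limit Theorem by the study of one additional vehicle. Second class particles and annihilation of discrepancies go back to Liggett \cite{Lig}, and path coupling to Bubley and Dyer \cite{BD}. Comparison of generators is a standard way to bound mean-field errors \cite{Ying}, and the gradient condition used in Section \ref{subwalk} comes from hydrodynamics \cite{KL}. We do not treat reservation schemes, which are not monotone, nor short rides with a drift. The constants are not optimized.

\smallskip
Section \ref{sec2} defines the networks, and Section \ref{sec3} bounds their relaxation time. The equivalence of ensembles is proved in Section \ref{sec4}, and the two results without mean-field structure in Section \ref{sec5}. Section \ref{sec6} returns to bike-sharing systems. The proofs of three lemmas are given in the Appendix.

\section{Monotone closed networks}\label{sec2}

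An integer $C$ and constants $A\ge1$, $\kappa\in(0,1]$ are fixed. Unless otherwise stated, $K$ denotes a finite constant depending only on them, which may change from line to line. We write $|\cdot|$ for the $\ell^1$ norm, to which Lipschitz constants refer, and $\|\cdot\|$ for the Euclidean norm. The unit vector at node $v$ is $e_v$.

\subsection{The model}
The nodes are $N$ \emph{stations}, with capacities $1\le c_j\le C$, and finitely many \emph{routes} of infinite capacity. A state $x$ gives the number of vehicles at each node, and $M=|x|$ is the fleet size.

A \emph{list} is a finite sequence of pairs $(j,h)$, where $j$ is a station and $1\le h\le c_j$. For picking up, it selects the station of the first pair such that $x_j\ge h$. For parking, it selects the station of the first pair such that $x_j<h$. It \emph{fails} if there is no such pair. For example, $(j,c_j),(k,c_k),\dots$ describes parking at the nearest free dock, and $(j,1),(k,1),(j,2),(k,2),\dots$ describes parking at the less loaded of $j$ and $k$.

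There are finitely many user types $a$ and actions $b$. Each consists of a list and a route, denoted $\rho(a)$ or $\rho(b)$. The list of an action may be empty.
\begin{itemize}
\item Users of type $a$ arrive at rate $\lambda_a(t)$. If the list selects $j$, a vehicle moves from $j$ to $\rho(a)$. Otherwise the user is lost.
\item Each vehicle on route $r$ performs action $b$ at rate $\mu_{rb}(t)$. It parks at the selected station, or moves to $\rho(b)$ if the list fails.
\end{itemize}
The rates are measurable functions of $t\in\R$. This defines a Markov process $X$, with transition kernels $P_{s,t}$. A user or an action \emph{touches} the stations of its list. The following two hypotheses are in force throughout.

\smallskip
(H0) A list involves at most $A$ stations. The total rate of the users touching a given station, and the total rate $\mu_r=\sum_b\mu_{rb}$ on a given route, are at most $A$.

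\smallskip
(H1) Each station $j$ has a route $o_j$ of its own. \emph{Plain users} at $j$, with list $(j,1)$ and route $o_j$, arrive at rate at least $\kappa$. There is a stochastic matrix $Q=(q_{ij})$ such that, on $o_i$, the actions whose list begins with $(j,c_j)$ have total rate at least $\kappa q_{ij}$.

\subsection{The extra vehicle}

\begin{lemma}\label{mono}
The networks started from $x$ and $x+e_v$ can be coupled so that their states are $X_t$ and $X_t+e_{U_t}$, for some node $U_t$, at all times.
\end{lemma}

\begin{proof}
Use the same users, and the same actions for the common vehicles. Consider a common action, and let $(j,h)$ be its first successful pair in the smaller state. If there is none, or if it also succeeds in the larger state, both networks make the same move. Otherwise $v=j$. The smaller network then catches up at $j$, and the difference moves to the node reached in the larger one. For a user, argue in the same way with the first successful pair in the larger state. The difference either stays in place, or moves to the station selected in the smaller state, or moves to $\rho(a)$.
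\end{proof}

We call $U$ the \emph{extra vehicle}. On a route it acts independently of $X$. From a station $j$ it can only be moved by an event touching $j$.

\begin{lemma}\label{var}
Let $F$ take values in a Euclidean space. Suppose that displacing one vehicle changes $P_{u,t}F$ by at most $L_u$. Then, from any deterministic state at time $s$,
\[ \E\|F(X_t)-\E F(X_t)\|^2\le A(N+M)\int_s^tL_u^2\,du. \]
If adding a vehicle changes $F$ by at most $L$, one can take $L_u=2L$.
\end{lemma}

\begin{proof}
The martingale $P_{u,t}F(X_u)$ jumps at rate at most $A(N+M)$, by at most $L_u$. The last assertion follows from Lemma \ref{mono}.
\end{proof}

\section{Relaxation time}\label{sec3}

The \emph{plain action} at $j$ has list $(j,c_j)$ and route $o_j$: the rider tries $j$ and, if it is full, starts a new ride from there. This is the behavior of all riders in the product-form model. In this section and the next, a fraction of them are required to follow it.

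\smallskip
(H2) On every route, the rate of the plain action at $j$ is at least $\kappa$ times the total rate of the actions touching $j$. From any route and at any time, a vehicle performs an action with nonempty list within one unit of time with probability at least $\kappa$. Finally, $\mu_{rb}(t)\ge\kappa\mu_{rb}(s)$ for all $s,t$.

\smallskip
The next lemma says that the extra vehicle can always imitate a lone vehicle, however crowded the routes are. It is proved in the Appendix.

\begin{lemma}\label{steer}
Under (H2) there is $p=p(A,C,\kappa)>0$ such that, for any time and state:

(i) from station $j$, the next move of the extra vehicle is to $o_j$, and takes place within two units of time, with probability at least $p$;

(ii) from any node, it is on one of the routes $o_i$ three units of time later with probability at least $p$;

(iii) from $o_i$, it is on $o_j$ three units of time later with probability at least $pq_{ij}$.
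\end{lemma}

Let $\mathcal W$ denote the Wasserstein distance associated with $|\cdot|$.

\begin{theorem}\label{relax} {\bf (Relaxation)}
Assume (H2), and that for some $m\ge1$,
\[ \sum_k\min(Q^m_{ik},Q^m_{jk})\ge\kappa\qquad\text{for all } i,j. \]
Then, with $\tau=e^{Km}$, for all states $x,y$ with the same number $M$ of vehicles,
\begin{equation}\label{contract}
\mathcal W\big(P_{s,t}(x,\cdot),P_{s,t}(y,\cdot)\big)\le2|x-y|\,e^{-(t-s)/\tau}.
\end{equation}
There is a unique family $(\pi_t)_{t\in\R}$ of distributions on states with $M$ vehicles such that $\pi_sP_{s,t}=\pi_t$. It satisfies, for every $1$-Lipschitz function $F$,
\begin{equation}\label{mixvar}
\|P_{s,t}(x,\cdot)-\pi_t\|_{TV}\le2Me^{-(t-s)/\tau},\qquad \Var_{\pi_t}F\le8A\tau(N+M).
\end{equation}
\end{theorem}

We call $(\pi_t)$ the \emph{steady regime}. It is the canonical ensemble. By uniqueness it is constant, or periodic, if the rates are.

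\begin{proof}
One goes from $x$ to $y$ by $|x-y|/2$ displacements. It is therefore enough to consider two extra vehicles $U,U'$ added to the same process $X$, and to make them meet with probability at least $e^{-Km}$ in each period of length $6(m+1)$.

Apply Lemma \ref{steer}(ii) to $U$, and then to $U'$ while $U$ performs no action. With probability at least $p^2e^{-3A}$, they are on routes $o_i$ and $o_j$ after six units of time. In that case, draw two $Q$-chains $(i_n)_{n\le m}$ and $(j_n)_{n\le m}$ from $i$ and $j$, independently of the future of $X$, with $\P(i_m=j_m)\ge\kappa$.

By (H1) and (H2), the plain action at $l$ has rate at least $\kappa^2q_{kl}$ on $o_k$. We can thus single out \emph{guided} actions on $o_k$. They occur at rate $\kappa^2$ and are plain, at a station with distribution $q_{k\cdot}$. If $U$ has performed exactly $n<m$ actions since the drawing, all guided, and is on $o_{i_n}$, let its next guided action use $i_{n+1}$. In every other case use fresh randomness. Do the same for $U'$. Given the past of $(X,U)$, the station $i_{n+1}$ has distribution $q_{i_n\cdot}$, so $(X,U)$ has the correct law. So does $(X,U')$.

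Given the two chains, Lemma \ref{steer}(i) shows that a prescribed step from $o_{i_n}$ to $o_{i_{n+1}}$ is completed in three units of time with probability at least $1/K$. Let $U$ make its $m$ steps while $U'$ waits on its route, and then the converse. This gives the required meeting probability, hence \eqref{contract}.

Letting $s\to-\infty$ gives existence and uniqueness of $(\pi_t)$ and the first bound in \eqref{mixvar}. The second is Lemma \ref{var} with $L_u=4e^{-(t-u)/\tau}$.
\end{proof}

\begin{rem}
If $m$ is bounded and $\kappa N\le M\le AN$, the mixing time is exactly of order $\log N$. Indeed, some route holds at most $A$ vehicles on average under $\pi_t$. If the whole fleet starts there at time $t-(\log N)/(2A)$, then with high probability at least $\kappa\sqrt N/2$ vehicles are still there at time $t$.
\end{rem}

\section{Equivalence of ensembles for networks with local policies}\label{sec4}

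The routes are now divided into a set $\T$ of \emph{long} routes, which contains all the $o_j$, and \emph{short} routes. Stations and short routes are the \emph{local} nodes. Among the actions performed on long routes, those with an empty list and a long route $\rho(b)$ are mere transfers. The others form the set $\B$ of \emph{entry actions}. We assume (H2) and the following.

\smallskip
(H3) There are at most $AN$ local nodes. They carry a metric $d$ for which a ball of radius $n$ has at most $A(1+n)^A$ points. The local nodes involved in any user type or action (its list, and its routes of origin and destination if they are short) form a set of diameter at most $A$.

\smallskip
(H4) Each local node is involved in at most $A$ entry actions. For $b\in\B$ and $r\in\T$, one has $\mu_{rb}(t)\le A/N$ and $\sum_j\mu_{o_jb}(t)\ge\kappa$.

\smallskip
(H5) $Q^m_{ij}\ge\kappa/N$ for all $i,j$, for some $m\le A$.

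\subsection{The grand canonical ensemble}
Let $y=(y_r(t))_{r\in\T}$ be a nonnegative measurable function of time, with $|y(t)|\le AN$. Put $y_b(t)=\sum_{r\in\T}y_r(t)\mu_{rb}(t)$. The \emph{open network} with input $y$ consists of the local nodes only. New vehicles perform action $b$ at the points of independent Poisson processes with rates $y_b(t)$. Vehicles sent to a long route leave the network.

\begin{lemma}\label{open}
(i) An extra vehicle placed at $v$ at time $s$ in the open network lies in a set $S$ of local nodes at time $t$ with probability at most $K\exp(-(t-s+d(v,S))/K)$.

(ii) The open network has a unique steady regime $(\nu^y_t)_{t\in\R}$ with bounded mean. Under it, each node holds at most $K$ vehicles on average.
\end{lemma}

The proof is in the Appendix. Let $\varphi_r(t,y)$ be the mean rate at which vehicles are sent to $r\in\T$ in this regime, including transfers and entry actions that fail at once. The \emph{traffic equations} are
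\begin{equation}\label{eqtraffic}
\dot y_r(t)=\varphi_r(t,y)-\mu_r(t)y_r(t)\quad(r\in\T),\qquad |y(t)|+\int|z|\,\nu_t^y(dz)=M.
\end{equation}
The first one is understood in integrated form.

\begin{theorem}\label{traffic}
For each real $M\in[0,AN]$, equations \eqref{eqtraffic} have a unique nonnegative solution on $\R$. It is nondecreasing in $M$, and it is constant, or periodic, if the rates are.
\end{theorem}

This monotone one-parameter family takes the place of the chemical potential. We call the corresponding $\nu_t=\nu^y_t$ the \emph{grand canonical ensemble}.

\begin{theorem}\label{main} {\bf (Equivalence of ensembles)}
Let $\kappa N\le M\le AN$. For every $t$ and every set $S$ of $k$ local nodes,
\begin{equation}\label{equiv}
\big\|\pi_t|_S-\nu_t|_S\big\|_{TV}\le K\left(\frac{k\,(\log 2k)^{A+1}}{N}\right)^{1/2}.
\end{equation}
Moreover, for any two disjoint sets $S,S'$ of local nodes,
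\begin{equation}\label{decay}
\big\|\nu_t|_{S\cup S'}-\nu_t|_S\otimes\nu_t|_{S'}\big\|_{TV}\le K(|S|+|S'|)\,e^{-d(S,S')/K}.
\end{equation}
\end{theorem}

\begin{rem}
The range of $k$ is optimal up to the logarithmic factor. Already for independent identically distributed variables, conditioning on the sum is visible on any positive fraction of the coordinates; see \cite{DF}.
\end{rem}

\subsection{Stability of the traffic equations}
Let $Z$ be the local part of the closed network in its steady regime. It evolves like the open network, except that action $b$ has the random intensity $\Lambda_b(s)=\sum_{r\in\T}X_r(s)\mu_{rb}(s)$. By (H4) and \eqref{mixvar},
\begin{equation}\label{varLambda}
\Var\Lambda_b(s)\le K/N\qquad(b\in\B).
\end{equation}
We also allow $Z$ to be an open network in its steady regime, with some input $\bar y$, and then $\Lambda_b=\bar y_b$.

Let $H$ be either a Lipschitz function of the local state at time $t$, or the number of vehicles sent to some $r\in\T$ during $(t_0,t]$. For the open network with input $y$, let $D_b(s,z)$ be the mean change in $H$ caused by one additional action $b$ at time $s$ in state $z$. Then
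\begin{equation}\label{response}
\E H-\E^yH=\int_{-\infty}^t\sum_b\E\big[(\Lambda_b(s)-y_b(s))\,D_b(s,Z_s)\big]\,ds.
\end{equation}
To see this, apply Dynkin's formula along $Z$ to the conditional expectation of $H$ given the past at time $s$, computed for input $y$. The two generators differ only by the rates of the actions from long routes. The boundary term tends to $\E^yH$ as $s\to-\infty$, by Lemma \ref{open}.

\begin{prop}\label{stab}
Let $y$ solve \eqref{eqtraffic}.

(i) If $\bar y$ solves \eqref{eqtraffic} with $\bar M\ge M$, then $\bar y\ge y$ and $\bar y_{o_j}-y_{o_j}\ge(\bar M-M)/(KN)$ for all $j$.

(ii) If $\bar y_r(t)=\E X_r(t)$ for the steady closed network with $M$ vehicles, then $|\bar y(t)-y(t)|\le K\sqrt N$ for all $t$.
\end{prop}

\begin{proof}
In case (ii) put $\bar M=M$. In both cases let $Z$ be the process associated with $\bar y$, so that $\E\Lambda_b=\bar y_b$. We show that $\bar y-y$ is part of a solution of the forward equation of a Markov process $V$.

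The state space $E$ of $V$ consists of $\T$ and of the pairs $(z,v)$ formed by a local state and the position of an extra vehicle. Write $[z,b]\in E$ for the outcome of action $b$ in state $z$. It is $(z,v)$ if the vehicle reaches the local node $v$, and $r$ if it reaches $r\in\T$. From $r\in\T$, at rate $\mu_{rb}(s)$, the process draws $z$ from the law of $Z_s$ and jumps to $[z,b]$. Let $J_s(r,\cdot)$ be this jump kernel. From $(z,v)$, it evolves as the open network with input $y$ and an extra vehicle, until that vehicle reaches a long route. Then $z$ is forgotten.

Let $G_{s,t}$ be the transition kernels of $V$, and $G^\circ_{s,t}$ those of $V$ killed on $\T$. Lemma \ref{steer} applies to $V$, as noted in its proof. With $L=3(m+1)$ and $\theta=\kappa p^{m+1}$, hypothesis (H5) gives
\begin{equation}\label{doeblin}
G_{s,s+L}(e,\cdot)\ge\theta\,\mathsf u\qquad(e\in E),
\end{equation}
where $\mathsf u$ is the uniform distribution on $\{o_1,\dots,o_N\}$.

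Define a signed measure on $E$ by
\[ \zeta_s=\sum_b\E\big[(\Lambda_b-y_b)(s)\,\delta_{[Z_s,b]}\big]=\sum_{r\in\T}(\bar y_r-y_r)(s)\,J_s(r,\cdot)+\epsilon_s, \]
where $\epsilon_s=\sum_{b\in\B}\E[(\Lambda_b-\bar y_b)(s)\,\delta_{[Z_s,b]}]$. Transfers do not contribute to $\epsilon_s$, since their outcome is not random. In case (i), $\epsilon_s=0$. In case (ii), $|\epsilon_s|\le K\sqrt N$, by \eqref{varLambda} and $|\B|\le KN$.

Let $\psi_t$ be the signed measure equal to $\bar y(t)-y(t)$ on $\T$, and to $\int_{-\infty}^t\zeta_sG^\circ_{s,t}\,ds$ elsewhere. Its norm is bounded in $t$, by Lemma \ref{open}. Formula \eqref{response} for the number of vehicles at time $t$ gives $\psi_t(E)=\bar M-M$. For the number of vehicles sent to $r$, it gives
\[ \psi_t(r)-\psi_{t_0}(r)=-\int_{t_0}^t\mu_r(s)\psi_s(r)\,ds+\int_{-\infty}^t\zeta_s(h_s)\,ds. \]
Here $h_s(e)$ is the probability that $V$, started from $e$ at time $s$, makes its first visit to $\T$ at $r$ and during $(t_0,t]$. These are the forward equations of $V$ with source $\epsilon$. Their solution is determined by $\psi_{t_0}$, by Gronwall's lemma. Hence
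\[ \psi_{s+L}=\psi_sG_{s,s+L}+\int_s^{s+L}\epsilon_uG_{u,s+L}\,du. \]
By \eqref{doeblin}, the first term on the right is $\theta(\bar M-M)\mathsf u+(1-\theta)\psi_sG'$ for some Markov kernel $G'$.

In case (ii) this yields $\sup_t|\psi_t|\le L\theta^{-1}\sup_u|\epsilon_u|$. In case (i) the negative parts satisfy $|\psi^-_{s+L}|\le(1-\theta)|\psi_s^-|$. They therefore vanish, and then $\psi_t\ge\theta(\bar M-M)\mathsf u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{traffic}]
Uniqueness and monotonicity follow from Proposition \ref{stab}(i). Constancy and periodicity follow from uniqueness.

For existence, start at time $-n$ with an empty open network and $y(-n)=Me_{o_1}$. By Lemma \ref{mono}, one more entering vehicle adds at most one exit and leaves the other exits unchanged. Comparing two inputs $y,y'$ with their minimum gives
\[ \int_{-n}^t|\varphi(u,y)-\varphi(u,y')|\,du\le A\int_{-n}^t|y(u)-y'(u)|\,du. \]
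Picard iteration thus provides a nonnegative solution $y^n$ on $[-n,\infty)$, with total mass $M$ at all times. Extend it by $0$ before $-n$. Since $|\dot y^n|\le KN$ on $(-n,\infty)$, a subsequence converges locally uniformly. By \eqref{response} and Lemma \ref{open}(i), the mean numbers of exits and of vehicles present converge too. So the limit solves \eqref{eqtraffic}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By \eqref{varLambda}, (H4) and Proposition \ref{stab}(ii),
\begin{equation}\label{small}
\E(\Lambda_b(s)-y_b(s))^2\le K/N\qquad(b\in\B).
\end{equation}
Comparing $y$ with the zero solution in Proposition \ref{stab}(i) gives $y_{o_j}\ge1/K$. Hence $y_b\ge1/K$ for $b\in\B$, by (H4).

Let $f$ be a function of the occupancies in $S$, with values in $[0,1]$. Let $g_s(z)$ be its expectation at time $t$ for the open network started from $z$ at time $s$. Then $D_b(s,\cdot)$ is the increment of $g_s$ under action $b$. By \eqref{response},
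\[ |\pi_t(f)-\nu_t(f)|\le R:=\int_{-\infty}^t\sum_{b\in\B}\E\big|(\Lambda_b-y_b)(s)\,D_b(s,Z_s)\big|\,ds. \]
Lemma \ref{open} gives $|D_b(s,\cdot)|\le K\exp(-(t-s+d(b,S))/K)$, where $d(b,S)$ is the distance from $S$ to the nodes involved in $b$. In particular $R$ is finite.

Now apply Dynkin's formula to $g_s(Z_s)^2$. Its drift is at least
\[ \sum_{b\in\B}y_bD_b^2-2\sum_{b\in\B}|(\Lambda_b-y_b)D_b|. \]
Since $0\le g_s\le1$ and $y_b\ge1/K$, it follows that
\begin{equation}\label{energy}
\int_{-\infty}^t\sum_{b\in\B}\E D_b(s,Z_s)^2\,ds\le K(1+R).
\end{equation}
Take $\ell=K\log2k$, with $K$ large. The pairs $(b,s)$ with $d(b,S)>\ell$ or $t-s>\ell$ contribute at most $KN^{-1/2}$ to $R$, by \eqref{small}, the exponential bound and (H3). The other pairs form a set of measure at most $Kk\ell^{A+1}$. On this set use the Cauchy--Schwarz inequality, \eqref{small} and \eqref{energy}. We get
\[ R\le KN^{-1/2}+K\big(k\ell^{A+1}/N\big)^{1/2}(1+R)^{1/2}. \]
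This proves \eqref{equiv} if $k\ell^{A+1}\le N$. Otherwise \eqref{equiv} is trivial.

For \eqref{decay}, delete all the local nodes at distance more than $n$ from $S$. Deleted stations are removed from the lists, and vehicles sent to deleted routes disappear. Let $\nu'_t$ be the law of this reduced network, started empty at time $-\infty$. The bound on the means in Lemma \ref{open}(ii) holds for it with the same proof.

The two generators differ only by transitions involving a deleted node $v$. For each $v$ these have mean rate at most $K$, and they change $g_s$ by at most $K\exp(-(t-s+d(v,S))/K)$. Dynkin's formula along the reduced network gives
\begin{equation}\label{local}
\big\|\nu_t|_S-\nu'_t|_S\big\|_{TV}\le K|S|e^{-n/K}.
\end{equation}
Apply this to $S\cup S'$, with $n=d(S,S')/3$. If $n>A$, the reduced network splits into two independent parts, and \eqref{decay} follows. If $n\le A$, it is trivial. \qed

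\section{Asymptotic independence without mean-field structure}\label{sec5}

In this section the rates are constant and the fleet sizes are at most $AN$. Hypotheses (H2)--(H5) are dropped. A \emph{stationary state} is a random state with a given fleet size whose law is invariant. Dependence between stations is measured by
\[ I_k(X)=\frac1{N^k}\sum_{j_1,\dots,j_k}\Big\|\mathcal L(X_{j_1},\dots,X_{j_k})-\bigotimes_{l=1}^k\mathcal L(X_{j_l})\Big\|_{TV}. \]

\begin{lemma}\label{overlap}
Let $X'$ be an independent copy of a random state $X$. If $\E|F(X)-F(X')|\le\varepsilon N$ for every $1$-Lipschitz function $F$ of the station occupancies, then $I_k(X)\le K_k\sqrt\varepsilon$, where $K_k$ also depends on $k$.
\end{lemma}

\begin{proof}
We use the overlap computation of spin glass theory. Let $\xi_{j,h}=\mathbf 1_{X_j=h}-\P(X_j=h)$, and define $\xi'$ from $X'$. Given $\xi'$, the scalar product $\xi\cdot\xi'$ is a centered $2$-Lipschitz function of $X$, bounded by $2N$. So for $l\ge1$,
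\[ \sum_{u_1,\dots,u_l}(\E\,\xi_{u_1}\cdots\xi_{u_l})^2=\E(\xi\cdot\xi')^l\le\varepsilon(2N)^l. \]
Expand the joint probabilities in these mixed moments and use the Cauchy--Schwarz inequality.
\end{proof}

Two networks $X,Y$ are coupled as follows. Pair their initial vehicles on each route as far as possible. Give an independent \emph{itinerary} to each pair, to each unpaired vehicle on a route, and to each user. This is the timed sequence of actions that would be performed if all lists failed. The users are common to both networks, and a vehicle follows its itinerary until it parks.

Regard each itinerary as a node of capacity one, occupied while it is being followed. By the proof of Lemma \ref{mono}, every event is order preserving and conservative. So the $\ell^1$ distance between these extended states does not increase. It decreases by $2$ at each \emph{annihilation}: an itinerary followed in only one network ends at a station where that network has fewer vehicles than the other. In particular,
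\begin{equation}\label{budget}
\text{there are at most $AN$ annihilations in all.}
\end{equation}

Given the current extended states, let the \emph{load} $\ell_j$ be the mean number of itineraries, in use or of future users, that touch $j$ during the next unit of time. A user's own list is counted in his itinerary. By (H0), $\sum_j\ell_j\le KN$. The next lemma is proved in the Appendix.

\begin{lemma}\label{annih}
Let the current states be $x,y$. Let $\gamma=(i_0,\dots,i_k)$ be a path of distinct stations with $x_{i_0}>y_{i_0}$ and $x_{i_k}<y_{i_k}$. There is an event $E_\gamma$ on which an annihilation occurs at $i_k$ within one unit of time, and
\[ \P(E_\gamma)\ge\frac1{K_k}\exp\Big(-K\sum_{n=0}^k\ell_{i_n}\Big)\prod_{n=1}^kq_{i_{n-1}i_n}. \]
For distinct paths with the same last station, these events are disjoint.
\end{lemma}

Below, $X_0$ and $Y_0$ are independent stationary states, and $(X_t,Y_t)$ is the coupled process. We also let $Y'$ start from $Y_0$ and evolve with fresh randomness. Then $X_t$ and $Y'_t$ are independent stationary states. Given $Y_0$, the states $Y_t$ and $Y'_t$ have the same law, so they can be compared by Lemma \ref{var}.

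\subsection{Networks without bottleneck}
A sequence of networks has \emph{no macroscopic bottleneck} if the column sums of $Q$ are at most $A$ and, for each $\varepsilon\in(0,1/2)$,
\begin{equation}\label{nobottle}
\liminf_{N\to\infty}\ \min_{\varepsilon N\le|S|\le(1-\varepsilon)N}\ \frac1N\sum_{i\in S,\,j\notin S}q_{ij}>0.
\end{equation}
This holds for regular expanders of any degree. Let $\sigma(x)$ be the number of parked vehicles in state $x$.

\begin{theorem}\label{expander}
Assume that there is no macroscopic bottleneck. There is a sequence $\varepsilon_N\to0$ with the following properties.

(i) If $X,X'$ are independent stationary states, with possibly different fleet sizes, then for every $1$-Lipschitz function $F$ of the station occupancies,
\[ \E\big(|F(X)-F(X')|-|\sigma(X)-\sigma(X')|\big)^+\le\varepsilon_NN. \]

(ii) Cut $[0,CN]$ into intervals of length $\varepsilon_N^{1/4}N$. For each $k$, the value of $I_k$ for the law of $X$ conditioned on the interval containing $\sigma(X)$ tends to $0$ in probability.

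(iii) $I_k(X)\to0$ for all $k$ if and only if $\Var(\sigma(X)/N)\to0$.
\end{theorem}

The policies are arbitrary, and a positive fraction of the fleet may condense on a few routes. In this generality we do not claim that $\sigma(X)/N$ is concentrated. The theorem says that it is the only macroscopic quantity that can fluctuate at the stations.

\begin{proof}
Fix $\varepsilon$, and let $h\in(0,1]$ be a lower bound for the minimum in \eqref{nobottle}, for large $N$. For states $x,y$, put $D_\pm=\sum_j(x_j-y_j)^\pm$, the sum being over stations. Suppose that $\min(D_+,D_-)\ge2C\varepsilon N$. Then the sets $S_\pm=\{j:\pm(x_j-y_j)>0\}$ each have at least $2\varepsilon N$ elements.

Call $j$ \emph{good} if $\ell_j\le L$. Choose $L=L(\varepsilon,h)$ so that at most $N\min(\varepsilon,h/(4A))$ stations are not good. Let $S_0$ be the set of good stations in $S_+$, and
\[ S_{n+1}=S_n\cup\Big\{j\text{ good}:\ \sum_{i\in S_n}q_{ij}\ge h/2\Big\}. \]
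While $|S_n|\le(1-\varepsilon)N$, at least $hN/(2A)$ stations outside $S_n$ satisfy the last inequality. So $|S_{n+1}|\ge|S_n|+hN/(4A)$. For $n=\lceil4A/h\rceil$, the set $S_n$ therefore contains at least $\varepsilon N$ stations of $S_-$.

By induction, for $j\in S_n$, the paths of distinct stations of $S_n$ that go from $S_0$ to $j$ in at most $n$ steps have total $Q$-weight at least $(h/2)^n$. By Lemma \ref{annih}, the mean number of annihilations in the next unit of time is at least $\alpha N$, with $\alpha=\alpha(\varepsilon,h)>0$.

In view of \eqref{budget}, there is a time $t\le T(\varepsilon,h)$ at which $\min(D_+,D_-)\ge2C\varepsilon N$ has probability at most $\varepsilon$. At that time $\E\min(D_+,D_-)\le3C\varepsilon N$, and
\[ |F(X_t)-F(Y_t)|\le D_++D_-=|\sigma(X_t)-\sigma(Y_t)|+2\min(D_+,D_-). \]
By Lemma \ref{var}, replacing $Y_t$ by $Y'_t$ changes $F$ and $\sigma$ by at most $K\sqrt{NT}$ in mean. Since $\varepsilon$ is arbitrary, (i) follows.

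The intervals of probability less than $\varepsilon_N^{1/3}$ have total probability at most $K\varepsilon_N^{1/12}$. Given that $\sigma(X)$ and $\sigma(X')$ both lie in one of the others, (i) gives $\E|F(X)-F(X')|\le(\varepsilon_N^{1/4}+\varepsilon_N^{1/3})N$. Lemma \ref{overlap} gives (ii). Together with (i), it also gives the ``if'' part of (iii). The converse follows from $\Var(\sigma(X)/N)\le KI_2(X)$.
\end{proof}

\subsection{Random walk searches on an arbitrary graph}\label{subwalk}
Let $W=(w_{ij})$ be a symmetric irreducible stochastic matrix on the stations, whose nonzero entries are at least $\kappa$. It defines a graph of bounded degree, with distance $d$. Put $\Delta=I-W$. Let $Q$ be symmetric, with $q_{ij}\ge\kappa w_{ij}$ and with $q_{ij}=0$ when $d(i,j)>A$. Assume that for some $\chi\in[\kappa,A]$,
\begin{equation}\label{iso}
\|(I-Q)\phi-\chi\Delta\phi\|\le A\|\Delta^2\phi\|\qquad(\phi\in\R^N).
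\end{equation}
On any graph, \eqref{iso} holds if a ride consists of a bounded random number of steps of $W$. On a discrete torus it holds if $W$ is the simple random walk and $Q$ is a symmetric finite-range walk with scalar covariance matrix. In both cases it follows from a Taylor expansion of the eigenvalues.

Each station $i$ has two routes, $o_i$ for rides and $s_i$ for searches. All users are plain, with arbitrary rates $\lambda_i\in[\kappa,A]$. A vehicle tries station $j$ at rate $\mu q_{ij}$ from $o_i$, and at rate $\mu'w_{ij}$ from $s_i$, where $\mu,\mu'\in[\kappa,A]$. If $j$ is full, it moves to $s_j$. A blocked rider thus goes from neighbor to neighbor until he finds a dock. Let $H_n=e^{-n\Delta}$ be the heat kernel.

\begin{theorem}\label{walk}
Every stationary state of this network satisfies $\E\|X\|^2\le KN$, so that there is no condensation. For each $k$, $I_k(X)\to0$ as $N\to\infty$. Moreover,
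\begin{equation}\label{corr}
\frac1N\sum_{i,j}H_n(i,j)\,\big\|\mathcal L(X_i,X_j)-\mathcal L(X_i)\otimes\mathcal L(X_j)\big\|_{TV}\longrightarrow0
\end{equation}
as $\min(n,N)\to\infty$. Both limits are uniform over all graphs, capacities, rates and fleet sizes allowed by $A,C,\kappa$.
\end{theorem}

Since $n$ may grow arbitrarily slowly with $N$, \eqref{corr} means that correlations vanish, on average, at a distance that does not depend on the size of the network.

\begin{proof}
We use the standard bound
\begin{equation}\label{nash}
\omega_n:=\max_i\|H_ne_i\|^2\le K(n^{-1/2}+N^{-1}).
\end{equation}
It follows from Nash's inequality $\|\phi\|^6\le K\langle\phi,\Delta\phi\rangle|\phi|^4$ for centered $\phi$. That inequality in turn follows from $\max\phi^2\le K\|\phi\|\langle\phi,\Delta\phi\rangle^{1/2}$, obtained by summing along a simple path.

\smallskip
\emph{Step 1: a stationarity identity.}
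View a state as three vectors $X^p,X^o,X^s\in\R^N$, for the stations and the two kinds of routes. Put $\eta=X^p+X^o+X^s$. Define a matrix $B$ by $B\Delta=I-Q$ and $B\mathbf 1=\chi\mathbf 1$. By \eqref{iso}, $\|(B-\chi)\phi\|\le A\|\Delta\phi\|$. The generator maps $\eta$ to $-\Delta u$, where
\[ u=\mu B^{\mathsf T}X^o+\mu'X^s. \]
Each $X^o_j$ is dominated by an $M/M/\infty$ queue, so $\E(X^o_j)^4\le K$. By stationarity $\E u$ is a constant vector. Its value is at most $K$, because $M\le AN$. Hence $\|\E X^s\|^2\le KN$.

Let $f_{ij}=\mu q_{ij}\E X^o_i+\mu'w_{ij}\E X_i^s$, so that $\sum f_{ij}^2\le KN$. Let $\phi$ be a unit eigenvector of $\Delta$, with eigenvalue $\beta>0$. Stationarity of $\langle\eta,\phi\rangle^2$ gives
\[ 2\beta\Cov(\langle\eta,\phi\rangle,\langle u,\phi\rangle)=\sum_{i,j}f_{ij}(\phi_i-\phi_j)^2. \]
Multiply by $e^{-2n\beta}/\beta$ and sum over an orthonormal basis of such vectors. Since $\langle\eta,\mathbf 1\rangle=M$ is not random,
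\[ 2\sum_j\Cov\big((H_n\eta)_j,(H_nu)_j\big)=\sum_{i,j}f_{ij}R_n(i,j),\qquad R_n(i,j)=\sum_\phi\frac{e^{-2n\beta}}{\beta}(\phi_i-\phi_j)^2. \]
The quantity $R_0(i,j)$ is an effective resistance, so $R_n(i,j)\le K$ when $d(i,j)\le A$. Also $\sum_{d(i,j)\le A}(\phi_i-\phi_j)^2\le K\beta$, so that $\sum_{d(i,j)\le A}R_n(i,j)\le K\operatorname{tr}H_{2n}\le KN\omega_n$. By the Cauchy--Schwarz inequality, the sum of covariances is at most $KN\sqrt{\omega_n}$.

Take $n=0$. The vectors $\eta-X^s$ and $u-\mu'X^s$ have mean square norm at most $KN$. We get $\E\|X^s-\E X^s\|^2\le KN$, and therefore $\E\|X\|^2\le KN$.

Now put $v=\chi\mu X^o+\mu'X^s$. Then $\|H_n(u-v)\|\le K\|X^o\|/n$. If $\delta$ denotes the difference between two independent stationary states, we obtain, for $n\ge1$,
\begin{equation}\label{grad}
\E\langle H_n\delta\eta,H_n\delta v\rangle\le KN(n^{-1/4}+N^{-1/2}).
\end{equation}

\smallskip
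\emph{Step 2: local ordering.}
Let $X_0,Y_0$ have the same law. Fix $\varepsilon\in(0,1/2)$ and $n$. Choose $r$ so that each $H_n(j,\cdot)$ has mass at most $\varepsilon$ outside the ball of radius $r$ around $j$. Call $j$ \emph{mixed} if $X-Y$ takes both signs on the nodes $i,o_i,s_i$ with $d(i,j)\le r$.

Suppose that $j$ is mixed, and that the ball of radius $r+1$ has total load at most $L$. Then an annihilation occurs in this ball within one unit of time, with probability at least $\alpha(r,L)>0$. This follows from Lemma \ref{annih}, and from Remark \ref{routes} when a surplus lies on a route. At most $K_rN/L$ balls have a larger load, and a station lies in at most $K_r$ balls, where $K_r$ also depends on $r$.

Take $L$ large and use \eqref{budget}. There is a time $t$, with $t+1\le T=T(\varepsilon,n)$, such that the mean number of mixed stations is at most $\varepsilon N$ at both times $t$ and $t+1$.

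\smallskip
\emph{Step 3: choice of the scale.}
We want to use \eqref{grad} for the coupled pair. Let $H_n$ act on each of the three components of a state. The function $\mathcal V(n)=N^{-1}\E\|H_nX\|^2$ is nonincreasing and at most $K$. By spectral calculus,
\[ \E\|H_nX-H_{n'}X\|^2\le N(\mathcal V(n)-\mathcal V(n'))\qquad(n\le n'). \]
Let $n_1=\varepsilon^{-4}$, and choose $n_{l+1}\ge n_l$ with $T(\varepsilon,n_l)\le\varepsilon\sqrt{n_{l+1}}$. For some $l\le K/\varepsilon$ we have $\mathcal V(n_l)-\mathcal V(n_{l+1})\le\varepsilon$. Take $n=n_l$, and $t$ as in Step 2. Both are bounded in terms of $\varepsilon$.

Apply Lemma \ref{var} to $F(x)=H_{n_{l+1}}x$. For $N$ large in terms of $\varepsilon$, we get
\[ \E\|H_n(Y_t-Y'_t)\|^2\le KN(\varepsilon+T\omega_{n_{l+1}})\le K\varepsilon N. \]
From now on $\delta$ denotes the difference between $X_t$ and $Y_t$. By \eqref{grad} for the pair $(X_t,Y'_t)$ and the bound $\E\|X\|^2\le KN$,
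\begin{equation}\label{grad2}
\E\langle H_n\delta\eta,H_n\delta v\rangle\le K\sqrt\varepsilon\,N.
\end{equation}
The same holds at time $t+1$.

\smallskip
\emph{Step 4: the two networks nearly coincide.}
Let $\tilde H$ be $H_n$ restricted to pairs at distance at most $r$. The operator norm of $H_n-\tilde H$ is at most $\varepsilon$, so \eqref{grad2} holds for $\tilde H$. Put $D_i=|\delta X_i^o|+|\delta X^s_i|$. If $j$ is not mixed,
\[ (\tilde H\delta\eta)_j(\tilde H\delta v)_j\ge\kappa^2(\tilde HD)_j^2. \]
For any $j$, this product is at least $-K(\tilde H\delta e)_j^2$, where $e=\eta-v/\mu'$. The vector $e$ does not involve $X^s$, so its coordinates have bounded fourth moments. The mixed stations thus contribute at least $-K\sqrt\varepsilon N$ in mean. Hence $\E\|\tilde HD\|^2\le K\sqrt\varepsilon N$. It follows that $\E|D|\le K\varepsilon^{1/4}N$, at times $t$ and $t+1$.

Next, suppose that at time $t$ we have $\delta X_j^p\ne0$, $D_j=0$, $\ell_j\le L'$ and $X^o_j\le L'$. With probability at least $\alpha(L')>0$, during the next unit of time, $j$ is touched by exactly $C$ plain users and by nothing else, and no vehicle leaves $o_j$. Then $D_j\ge1$ at time $t+1$. Consequently,
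\[ \E|X_t-Y_t|\le KN\big(\varepsilon^{1/4}/\alpha(L')+1/L'\big). \]
Choose $L'$ large, and then $\varepsilon$ small. We have proved that for each $\varepsilon'>0$ there is $T'$ such that, for all large $N$,
\begin{equation}\label{coal}
\E|X_t-Y_t|\le\varepsilon'N\quad\text{for some } t\le T'.
\end{equation}

\smallskip
\emph{Step 5: conclusion.}
By \eqref{coal} and Lemma \ref{var}, $\E|F(X_t)-F(Y'_t)|\le\varepsilon'N+K\sqrt{NT'}$ for $1$-Lipschitz $F$. Lemma \ref{overlap} gives $I_k(X)\to0$.

Now take $F(x)=H_n\big((g_j(x_j))_j\big)$, with $|g_j|\le1$ and $n$ arbitrary. The same two estimates, in mean square, give
\[ \sum_{i,j}H_{2n}(i,j)\Cov(g_i(X_i),g_j(X_j))\le KN(\varepsilon'+T'\omega_n). \]
Choose $g_j(h)=\xi'_{j,h}$, as in Lemma \ref{overlap}, and average over $\xi'$. The covariance becomes $\sum_{h,h'}(\E\,\xi_{i,h}\xi_{j,h'})^2$. With \eqref{nash} and the Cauchy--Schwarz inequality, this proves \eqref{corr}.
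\end{proof}

\section{Application to bike-sharing systems}\label{sec6}

\subsection{Arbitrary rerouting matrices}
In the model of \cite{FT}, a ride from $i$ to $j$ has an exponential duration with parameter $\mu_{[ij]}\in[\mu_-,\mu_+]$. A rider blocked at $j$ goes on to $k$ with probability $w^{(j)}_{ik}$. The product form is obtained under a balance condition on these probabilities.

This model fits Section \ref{sec2} when the $w^{(j)}_{ik}$ do not depend on the state. On $o_i$, let a vehicle try $j$ at rate $q_{ij}\mu_{[ij]}$, and move to route $[ij]$ at rate $q_{ij}(\mu_+-\mu_{[ij]})$. The destination and the total duration of the ride then have the required law. Theorem \ref{expander} thus applies with no condition on the rerouting. Theorem \ref{relax} applies as soon as $w^{(j)}_{ik}\ge\kappa q_{jk}$. This includes the standard product-form dynamics, and also those in which most blocked riders go to a neighboring station.

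The grand canonical ensemble is explicit when rerouting is diffuse. Suppose that the demand rates $\lambda_j$ are constant, all rides have parameter $\mu$, and a rider blocked at $j$ goes to $k$ with probability $w_{jk}$. Suppose also that all $q_{jk}$ and $w_{jk}$ lie in $[\kappa/N,A/N]$. Then the hypotheses of Section \ref{sec4} hold, with other constants and without short routes. The open network consists of independent $M/M/1/c_j$ queues. So $\nu$ is a product of truncated geometric distributions, with parameters $a_j/\lambda_j$, where $a_j$ is the arrival rate of bikes at $j$. Let $B_j(a_j)$ be the probability that $j$ is full, and $m_j(a_j)$ its mean occupancy. The traffic equations become
\[ a_k=\sum_ja_j\big[(1-B_j(a_j))\,q_{jk}+B_j(a_j)\,w_{jk}\big],\qquad\sum_j\Big(m_j(a_j)+\frac{a_j}{\mu}\Big)=M. \]
When $w_{jk}=q_{jk}$, the first equation says that $a$ is a multiple of the invariant vector of $Q$, and we recover the ensemble of \cite{FT}.

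\subsection{Local policies and daily cycles}
Place the stations in the plane with bounded local density, and give each a bounded number of nearby neighbors. Let all $q_{ij}$ be of order $1/N$. Let users and riders choose, with fixed positive probabilities, between the plain behavior and local ones: walking to a neighbor, parking at the less loaded of two neighbors, or riding on to a neighbor along a short route. Let the demand follow a daily cycle, within the bounds of (H0) and (H1). Then (H0)--(H5) hold.

From any initial distribution of the bikes, the network reaches a unique periodic regime in a time of order $\log N$. At each hour of the day, the probability that a given station is empty, or full, is that of the open network up to an error $K/\sqrt N$. Once the inputs are known, \eqref{local} shows that this probability can be computed within $\varepsilon$ on a neighborhood of radius $K\log(1/\varepsilon)$. Finally, by Theorem \ref{traffic} and Lemma \ref{mono}, $\nu_t$ increases stochastically with $M$. The trade-off between empty and full stations is therefore still governed by one monotone parameter.

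\section{Appendix}

\emph{Proof of Lemma \ref{steer}.}

\smallskip
(i) Give each route $r$ the weight $w_r=\sup_t\sum_{b\text{ touching }j}\mu_{rb}(t)\le A$. By (H2), a vehicle on $r$ touches $j$ at a rate between $\kappa w_r$ and $w_r$. Let $\Lambda(x)=\sum_rx_rw_r$ and $L=C(A+1)$. The smaller network has $x_j\le c_j-1$. So the extra vehicle moves to $o_j$ if the next $C$ events touching $j$ are all plain actions, or are all plain users.

Suppose first that $\Lambda(x)\ge L$. Then there are $C$ disjoint groups of vehicles, each of total weight at least $1$. For a vehicle on $r$, the first action touches $j$ and occurs within one unit of time with probability at least $\kappa e^{-A}w_r$. So this happens for some vehicle of each group with probability at least $(1-\exp(-\kappa e^{-A}))^C$.

By (H2), we may attach independent coins of parameter $\kappa$ to the successive actions touching $j$, a success forcing the action to be plain. The first $C$ coins succeed with probability $\kappa^C$. No user touches $j$ during the unit of time with probability at least $e^{-A}$. These three events are independent, and together they produce the required move. Let $p_1$ be the product of the three bounds.

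Suppose now that $\Lambda(x)<L$, and let $T_0$ be the time needed for $\Lambda$ to reach $L$. Until $T_0$, the actions touching $j$ can be obtained by thinning a Poisson process of rate $L$. With probability at least some $p_2>0$, during the first unit of time this process has no point, and the users touching $j$ are exactly $C$ plain users. On this event, either the required move occurs by time $T_0\wedge1$, or $T_0\le1$ and the extra vehicle has not moved by time $T_0$. The strong Markov property at $T_0\wedge1$ and the first case give (i), with $p=p_1p_2$.

(ii) On a route, plain actions make up at least a fraction $\kappa$ of the rate of actions with nonempty list. So with probability at least $\kappa^2$, the first such action is plain and occurs within one unit of time. It leads to some $o_j$, or to station $j$, where (i) applies. The vehicle then stays on $o_j$ until time $3$ with probability at least $e^{-3A}$.

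(iii) From $o_i$, the first action is the plain action at $j$, and occurs within one unit of time, with probability at least $\kappa^2e^{-A}q_{ij}$. Conclude as in (ii).

The proof applies to the open network, and to the process $V$ of Proposition \ref{stab}. There the Poisson inputs touching $j$ have total rate at most $K$, and one requires in addition that none of them occurs. \qed

\bigskip
\emph{Proof of Lemma \ref{open}.}

\smallskip
The number of actions of a vehicle in one unit of time is dominated by a Poisson variable of mean $A$. The previous proof therefore shows that, from any position and state, the extra vehicle leaves within three units of time and $K$ moves with probability at least $1/K$. By the Markov property, its exit time and its total number of moves have exponential tails. Each move has length at most $A$. This gives (i).

Start the network empty at time $s$. Users and entry actions put vehicles on a given short route at rate at most $K$. Such a vehicle travels on short routes at most until the first plain action that it would perform if all lists failed. The time and the rank of this action have exponential tails. Summing over starting times and routes, and using (H3), bounds the mean occupancy of each node by $K$.

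By Lemma \ref{mono}, the state at time $t$ increases stochastically as $s\downarrow-\infty$. Its limit in law is $\nu^y_t$. Any other initial state $z$ is obtained from the empty one by adding $|z|$ extra vehicles successively, so (i) gives uniqueness. \qed

\bigskip
\emph{Proof of Lemma \ref{annih}.}

\smallskip
Let $E_\gamma$ be the event that the only itineraries touching $\gamma$ during $[0,1]$ are those of the following plain users.
\begin{itemize}
\item During $[0,1/2]$, there are $y_{i_0}$ users at $i_0$, and $C$ users at each of $i_1,\dots,i_{k-1}$. They perform no action before time $1$.
\item During the $n$-th of $k$ equal subintervals of $[1/2,1]$, one user arrives at $i_{n-1}$. His itinerary has a single action before time $1$. It occurs in the same subinterval, and its list begins with $(i_n,c_{i_n})$.
\end{itemize}
At time $1/2$ the intermediate stations are empty in both networks, and $i_0$ is empty in the second only. The last $k$ users then carry one vehicle of the first network from $i_0$ to $i_k$, where an annihilation occurs.

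An itinerary already in use touches $\gamma$ with some probability $\theta\le1-e^{-A}$, and then $1-\theta\ge e^{-K\theta}$. The users and their itineraries form a Poisson process. The prescribed users belong to disjoint classes, with masses at least $\kappa e^{-A}/2$ for the first kind and $\kappa^2e^{-A}q_{i_{n-1}i_n}/(8k^2)$ for the second. The lower bound on $\P(E_\gamma)$ follows by independence.

On $E_\gamma$, for $n\ge1$, exactly one itinerary has an action whose list begins at $i_n$, and it comes from $i_{n-1}$. No itinerary has an action whose list begins at $i_0$. So $\gamma$ can be read backwards from $i_k$, which proves disjointness. \qed

\begin{rem}\label{routes}
In the model of Section \ref{subwalk}, a surplus may lie on a route $o_i$ or $s_i$. That route then carries a vehicle present in only one network. Choose a station $i'$ with $w_{ii'}>0$, and use it as the corresponding end of $\gamma$. Modify the event as follows: $C$ plain users empty $i'$ during $[0,1/4]$, and the only action of that vehicle is to try $i'$ during $[1/4,1/2]$. This costs a constant factor. If the two ends of $\gamma$ coincide, these parkings already produce the annihilation; the station is then not emptied if it holds one of the two surpluses.
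\end{rem}

\end{document}
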